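\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{bookmark}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\le\leqslant
\let\ge\geqslant
\newcommand*{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{Packing list-colourings block by block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cambie, Cames van Batenburg, Davies and Kang proved that bipartite graphs of maximum degree $\Delta$ have list and correspondence packing numbers at most $(1+o(1))\Delta/\log\Delta$. We give a proof of about one page. The task is to find a transversal in a random array whose entries are dependent. We look for it only inside small diagonal blocks, where the dependence is harmless, and so we need no correlation or concentration inequality. The proof applies equally when only the degrees in the cover are bounded.

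We also give a short proof of their theorem that an $n$-vertex graph has list packing number at most $n$, with equality only for the complete graph.
\end{abstract}

\section{Introduction}

A list-colouring gives each of several users one of the resources available to it, in such a way that conflicting users never share. If the allocation is repeated over several rounds, one may ask that every user receive each of its resources exactly once. This note is about two basic bounds on how many resources make such a rota possible.

Formally, a \emph{$k$-list-assignment} $L$ gives every vertex $v$ of a graph $G$ a set $L(v)$ of $k$ colours. A \emph{packing} consists of proper colourings $c_1,\dots,c_k$ of $G$ with $\{c_1(v),\dots,c_k(v)\}=L(v)$ for all $v$. The \emph{list packing number} $\chi^\star_\ell(G)$ is the smallest $k$ for which every $k$-list-assignment has a packing. Its analogue for correspondence colouring, recalled in Subsection~\ref{sub:terminology}, is written $\chi^\star_c(G)$ and is at least as large.

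Following a suggestion of Alon, Fellows and Hare~\cite{AFH96}, Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK24} began the systematic study of these parameters. Our main purpose is to give a simple proof of the most substantial result of their paper.

\begin{theorem}[{\cite[Theorems~7 and~11]{CCDK24}}]\label{thm:bipartite}
As $\Delta\to\infty$, every bipartite graph $G$ of maximum degree at most $\Delta$ satisfies
\[
\chi^\star_\ell(G)\le\chi^\star_c(G)\le(1+o(1))\frac{\Delta}{\log\Delta}.
\]
\end{theorem}

\noindent
For $\chi^\star_c$ this is within an asymptotic factor $2$ of the truth, by the lower bounds in~\cite{Ber16,KPV05}.

We keep the overall plan of~\cite{CCDK24}, which adapts arguments for a single colouring from~\cite{ACK21,CaKa22}. The lists on one side of $G$ are ordered at random. Each vertex on the other side then sees a $k\times k$ array, recording which of its colours are still free in which colourings, and it needs a transversal of free cells. By the Lov\'asz local lemma, it is enough that such a transversal is very likely to exist. By Hall's theorem, the only obstruction is a large rectangle without a free cell.

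The difficulty is that the cells are neither independent nor negatively correlated. In~\cite{CCDK24} this is overcome by conditioning on typical column sums, proving a conditional negative correlation inequality within a column, and controlling the errors with Chernoff bounds. Recently Zhang~\cite{Zha26} found a simpler argument, which moreover needs a degree bound only on the cover and so settles~\cite[Conjecture~14]{CCDK24}. Zhang cuts each rectangle down to at most $k/\log k$ rows or columns, according to its shape, and exposes these lines in turn. To each line he applies the theorem of Dubhashi and Ranjan~\cite{DuRa98} on negative association for balls and bins.

Both proofs need a correlation inequality because every rectangle in Hall's condition has a side longer than $k/2$. We avoid such rectangles by asking for more: the transversal must lie in a fixed sequence of diagonal blocks of side $o(k)$. Whatever happens in the rest of its block, a cell is free with nearly its unconditional probability, on a logarithmic scale. The reason, which Zhang also uses, is that fixing $o(k)$ entries of a random permutation makes no other entry much more likely. Each block can therefore be treated as if its cells were independent, and the classical union bound of Erd\H{o}s and R\'enyi~\cite{ErRe64} finishes the proof.

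The other long proof in~\cite{CCDK24} concerns the number of vertices. We shorten it too.

\begin{theorem}[{\cite[Theorem~2]{CCDK24}}]\label{thm:order}
If $G$ has $n$ vertices, then $\chi^\star_\ell(G)=n$ when $G$ is complete, and $\chi^\star_\ell(G)\le n-1$ otherwise.
\end{theorem}

\noindent
Mudrock~\cite{Mud22} gave a short proof of the bound $n$ from Galvin's theorem, but did not treat the second assertion, where most of the work lies. For that assertion we split every list in two, as in~\cite{CCDK24}. There the splitting comes from a case analysis with several rounds of exchanges; here it is read off from one bipartite edge-colouring.

\subsection{Basic terminology}\label{sub:terminology}

Graphs are finite and simple, logarithms are natural, and $[k]=\{1,\dots,k\}$.

Correspondence colouring is due to Dvo\v{r}\'ak and Postle~\cite{DvPo18}. A \emph{$k$-fold correspondence-cover} of $G$ is a graph $H$ whose vertices, called \emph{colours}, are partitioned into \emph{lists} $L(v)$, $v\in V(G)$, of size $k$. Every edge of $H$ joins the lists of two adjacent vertices of $G$, and the edges between any two lists form a matching. In particular, the maximum degree of $H$ is at most that of $G$.

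A \emph{packing} of $H$ is an ordering $c_1(v),\dots,c_k(v)$ of each list $L(v)$ such that $\{c_i(v):v\in V(G)\}$ is independent in $H$ for each $i\in[k]$. The \emph{correspondence packing number} $\chi^\star_c(G)$ is the smallest $k$ for which every $k$-fold correspondence-cover of $G$ has a packing. A list-assignment becomes a cover on making the lists disjoint and joining copies of the same colour at adjacent vertices, whence $\chi^\star_\ell(G)\le\chi^\star_c(G)$.

In an $m\times m$ array, a \emph{transversal} is a set of $m$ cells meeting every row and every column. An $s\times t$ \emph{rectangle} is the intersection of any $s$ rows with any $t$ columns.

\subsection{Outline of the paper}

Theorem~\ref{thm:bipartite} is proved in Section~\ref{sec:bip} and Theorem~\ref{thm:order} in Section~\ref{sec:order}. The two sections are independent of each other. Section~\ref{sec:conclusion} compares our lower-order terms with Zhang's, which are slightly better.

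\subsection{Further preliminaries}

We rely on three classical results and nothing else. The first is the Frobenius--K\"onig form of Hall's theorem.

\begin{theorem}[\cite{Hal35}]\label{thm:hall}
Suppose each cell of an $m\times m$ array is either free or blocked. If no transversal consists of free cells, then some $s\times t$ rectangle with $s+t=m+1$ consists of blocked cells.
\end{theorem}

The second is the Lov\'asz local lemma.

\begin{theorem}[\cite{ErLo75}, see~\cite{AlSp16}]\label{thm:lll}
Take finitely many events, each determined by a subset of a family of independent random variables. Suppose that each event has probability at most $p$ and shares variables with at most $d$ of the others. If $ep(d+1)\le1$, then some outcome avoids all the events.
\end{theorem}

The third, used only in Section~\ref{sec:order}, is K\"onig's edge-colouring theorem.

\begin{theorem}[\cite{Kon16}]\label{thm:konig}
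The edges of a bipartite graph of maximum degree at most $k$ can be partitioned into $k$ matchings.
\end{theorem}

\section{Bipartite graphs}\label{sec:bip}

It takes no extra effort to prove Theorem~\ref{thm:bipartite} in the following stronger form.

\begin{theorem}\label{thm:refined}
Fix $\eps>0$ and $0<\gamma<\eps/(1+\eps)$. Let $D$ be sufficiently large and put $k=\lceil(1+\eps)D/\log D\rceil$. Let $H$ be a $k$-fold correspondence-cover of a bipartite graph with parts $A$ and $B$. Suppose that, in $H$, the colours in the lists of $A$ have degree at most $D$ and those in the lists of $B$ have degree at most $\exp(D^\gamma)$. Then $H$ has a packing.
\end{theorem}

\noindent
Theorem~\ref{thm:bipartite} follows by taking $D=\Delta$, since $\Delta\le\exp(\Delta^\gamma)$ for large $\Delta$ and $\eps$ is arbitrary.

For the rest of the section we assume the hypotheses of Theorem~\ref{thm:refined}. Independently for each $b\in B$, let $c_1(b),\dots,c_k(b)$ be a uniformly random ordering of $L(b)$. To each $a\in A$ we attach the array $[k]\times L(a)$. Its cell $(i,x)$ is \emph{blocked} if $x$ is adjacent in $H$ to $c_i(b)$ for some $b\in B$, and \emph{free} otherwise. A set of cells is called blocked, or free, if all of its cells are.

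\begin{lemma}\label{lem:transversal}
For each $a\in A$, the probability that the array of $a$ has no free transversal is at most $\exp(-2D^\gamma)$.
\end{lemma}

We first deduce the theorem from this lemma, in the same way as~\cite{CCDK24,CaKa22,Zha26}.

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
The event that the array of $a$ has no free transversal is determined by the orderings of the lists joined to $L(a)$ by an edge of $H$. There are at most $kD$ such lists, and each is joined to at most $k\exp(D^\gamma)$ lists. So for large $D$, Theorem~\ref{thm:lll} applies with $p=\exp(-2D^\gamma)$ and $d=k^2D\exp(D^\gamma)$. It gives orderings on $B$ for which every array has a free transversal. Choose one for each $a\in A$, and set $c_i(a)=x$ when $(i,x)$ belongs to it. Every edge of $H$ joins a list of $A$ to a list of $B$, so this is a packing.
\end{proof}

The next lemma is all that we need to know about the dependence between cells.

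\begin{lemma}\label{lem:block}
Let $a\in A$, let $I\subseteq[k]$ and $X\subseteq L(a)$ both have size $m<k/2$, and put
\[
q=\Bigl(1-\frac1{k-2m}\Bigr)^{D}.
\]
Then each set $R\subseteq I\times X$ is blocked with probability at most $(1-q)^{|R|}$.
\end{lemma}

\begin{proof}
We use induction on $|R|$, the empty set being trivial. Take $(i,x)\in R$. In the ordering of each list $L(b)$, $b\in B$, reveal
\begin{itemize}
\item the colour at each position in $I\setminus\{i\}$, and
\item the position of each colour that has a neighbour in $X\setminus\{x\}$.
\end{itemize}
Every other cell of $R$ lies in a row of $I\setminus\{i\}$ or a column of $X\setminus\{x\}$, so we now know whether $R\setminus\{(i,x)\}$ is blocked. As the edges between $L(a)$ and $L(b)$ form a matching, fewer than $2m$ entries of each ordering have been revealed. Conditionally on them, the orderings are still independent, and each places its remaining colours uniformly in its remaining positions.

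The colour $x$ has at most $D$ neighbours, all in different lists. Let $y\in L(b)$ be one of them. It has no neighbour in $X\setminus\{x\}$, so $c_i(b)=y$ is not among the revealed entries. Hence the conditional probability that $c_i(b)=y$ is at most $1/(k-2m)$. By independence, $(i,x)$ is free with conditional probability at least $q$, whatever was revealed. Thus
\[
\Pr(R\text{ is blocked})\le(1-q)\,\Pr(R\setminus\{(i,x)\}\text{ is blocked}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transversal}]
Let $r=\lceil\log D\rceil$. Partition $[k]$ into $I_1,\dots,I_r$ and $L(a)$ into $X_1,\dots,X_r$ with $|I_j|=|X_j|\in\{\lfloor k/r\rfloor,\lceil k/r\rceil\}$. Free transversals of the $r$ blocks $I_j\times X_j$ together form a free transversal of the whole array.

Consider one block, of side $m$, and let $q$ be as in Lemma~\ref{lem:block}. Since $m=o(k)$ and $m=D^{1-o(1)}$, for large $D$ we have
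\[
qm=m\,e^{-(1+o(1))D/k}=D^{\eps/(1+\eps)+o(1)}\ge6D^\gamma.
\]
Among the rectangles of the block whose sides sum to $m+1$, at most $2\binom mt\binom m{t-1}\le m^{2t}$ have shorter side $t$, and each of these has at least $tm/2$ cells. By Theorem~\ref{thm:hall} and Lemma~\ref{lem:block}, the probability that the block has no free transversal is at most
\begin{equation}\label{eq:union}
\sum_{t\ge1}\bigl(m^2e^{-qm/2}\bigr)^t\le2m^2e^{-qm/2}.
\end{equation}
The sum over all blocks is at most $2k^2\exp(-3D^\gamma)\le\exp(-2D^\gamma)$.
\end{proof}

\paragraph{Remark.}
Section~7 of~\cite{CCDK24} also contains an asymmetric form of Theorem~\ref{thm:bipartite} and a bound for zero transversals in a sum of random permutation matrices, both with exponent $\eps/3$. For $\eps<2$ we may take $\gamma=\eps/3$. They then follow, respectively, from Theorem~\ref{thm:refined} and from Lemma~\ref{lem:transversal} for a star covered by perfect matchings. The estimates in~\cite{CCDK24} implicitly take $\eps<1$. Some restriction is necessary: the asymmetric form fails for $\eps>3$, because $K_{d,d^d}$ has list chromatic number greater than $d$.

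\section{Order}\label{sec:order}

We turn to Theorem~\ref{thm:order}. The following statement is proved by induction in~\cite[Section~2]{CCDK24}, but it is K\"onig's theorem in other words.

\begin{lemma}\label{lem:complete}
A $k$-list-assignment of a complete graph has a packing whenever no colour lies in more than $k$ lists.
\end{lemma}

\begin{proof}
Join each vertex to the colours in its list. By Theorem~\ref{thm:konig}, this bipartite graph splits into $k$ matchings. Each vertex of the complete graph is joined to exactly $k$ colours, so every matching covers it. The matchings are the required colourings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Lemma~\ref{lem:complete} gives $\chi^\star_\ell(K_n)\le n$, and identical lists show that equality holds. Now let $u_1,u_2$ be nonadjacent vertices of $G$, let $W$ be the set of the other $m=n-2$ vertices, and let $L$ be an $(m+1)$-list-assignment. We must find a packing.

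Let $U$ be the set of colours lying in all $n$ lists, and put $i=|U|$ and $C=(L(u_1)\cap L(u_2))\setminus U$. If $i=0$, then Lemma~\ref{lem:complete} applies directly. If $L(u_1)=L(u_2)$, then it applies after identifying $u_1$ with $u_2$. So we may assume that $i\ge1$ and $i+|C|\le m$.

Fix $z\in U$. Applied to the $m$ lists $L(w)\setminus\{z\}$, $w\in W$, Lemma~\ref{lem:complete} gives a packing $f_1,\dots,f_m$ of the complete graph on $W$. A colour that lies in exactly $d$ of these lists is used by exactly $d$ of the colourings. Hence each colour of $U\setminus\{z\}$ is used by all of them, and each colour of $C$ is omitted by at least one. As $|C|\le m-i$, we can number the colourings so that each colour of $C$ is omitted by one of $f_{i+1},\dots,f_m$.

Put $L_1(u_1)=L_1(u_2)=U$ and $L_1(w)=\{f_1(w),\dots,f_i(w)\}$ for $w\in W$. Each of the $i-1$ colours $y\in U\setminus\{z\}$ lies in $i$ of the lists $L_1(w)$, so we can greedily pick distinct vertices $w_y\in W$ with $y\in L_1(w_y)$. For each $y$, replace $y$ by $z$ in $L_1(w_y)$. Now every colour of $U$, including $z$, lies in exactly $i-1$ of the lists $L_1(w)$, $w\in W$, and every other colour lies in at most $i$ of them. After identifying $u_1$ with $u_2$, Lemma~\ref{lem:complete} gives a packing for $L_1$.

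The remaining lists $L_2(v)=L(v)\setminus L_1(v)$ have size $m-i+1$. A colour outside $U$ lies in $L_2(w)$, for $w\in W$, only if it equals $f_j(w)$ for some $j>i$. Counting first on $W$ and then on $\{u_1,u_2\}$, the number of lists of $L_2$ containing a given colour is at most
\[
\begin{cases}
(m-i+1)+0&\text{for a colour of }U,\\
(m-i-1)+2&\text{for a colour of }C,\\
(m-i)+1&\text{for any other colour}.
\end{cases}
\]
So Lemma~\ref{lem:complete} gives a packing for $L_2$ as well. Together the two packings form one for $L$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Confining the transversal to blocks costs a little in the second-order term. Suppose that a $k$-fold correspondence-cover of a bipartite graph has maximum degree $D\le k(\log k-2\log\log k-5)$, with $k$ large, and use $\lceil\log k\rceil$ blocks. Then $q\ge e^{-D/k-2-o(1)}$, so $qm\ge20\log k$. By~\eqref{eq:union}, the local lemma applies with $p=2k^{-8}$ and $d=k^2D^2$, and there is a packing. Zhang~\cite{Zha26} obtains one under the weaker condition $D\le k(\log k-\log\log k-6)$. The difference is absorbed by the $o(1)$ term in Theorem~\ref{thm:bipartite}.

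Cambie, Cames van Batenburg, Davies and Kang conjectured that Theorem~\ref{thm:bipartite} extends to triangle-free graphs~\cite[Conjecture~12]{CCDK24}. Our argument does not give this, since it needs the lists on one side to be ordered uniformly and independently. It would be interesting to know whether some form of Lemma~\ref{lem:block} holds for a random partial packing of a triangle-free graph.

\end{document}
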